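# Bounded entanglement-assisted capacity with unbounded Lovász number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement-assisted Shannon capacity Θ\* of a graph is at most its Lovász number ϑ. Equality was long conjectured. Y. Li recently disproved it, and powers of his examples give a polynomial gap. We show that ϑ is not bounded by any function of Θ\*: there are explicit graphs with Θ\* < 15 and ϑ arbitrarily large. We also construct $N$-vertex graphs with $\Theta_*=O_\varepsilon(\log N)$ and $\vartheta\ge N^{1/2-\varepsilon}$. Consequently, the joint entanglement-assisted zero-error capacity of two classical channels can be almost twice the sum of their capacities. Finally, we give graphs with inertia bound 2 and arbitrarily large Shannon capacity. This answers both parts of a question of Tang, Zhang and Elphick.

## 1. Introduction

Graphs are finite and simple. We write $v\simeq w$ if $v$ and $w$ are equal or adjacent, $\overline G$ for the complement, and $\boxtimes$ for the strong product. The Shannon capacity is $\Theta(G)=\lim_n\alpha(G^{\boxtimes n})^{1/n}=\sup_n\alpha(G^{\boxtimes n})^{1/n}$.

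An *entanglement-assisted code with $M$ messages* for $G$ consists of a positive definite matrix $\rho$ of trace 1 and positive semidefinite matrices $\rho_v^i$, for $i\in[M]$ and $v\in V(G)$, such that

$$
\sum_v\rho_v^i=\rho\quad\text{for all }i,\qquad \rho_v^i\rho_w^j=0\quad\text{if }i\ne j\text{ and }v\simeq w .
$$

The largest such $M$ is $\alpha_*(G)$. It is the number of messages that can be sent without error, using shared entanglement, in one use of a classical channel with confusability graph $G$ [6]. Put $\Theta_*(G)=\lim_n\alpha_*(G^{\boxtimes n})^{1/n}$. The capacity in bits is $\log_2\Theta_*(G)$.

### Previous results

Beigi [3] and Duan, Severini and Winter [7] proved that $\Theta_*\le\vartheta$. Whether equality always holds became a well-known open problem (see [12]).

- Wang and Duan [19] disproved the analogue for quantum channels.
- Li and Zuiddam [12] disproved it for the capacity $\Theta_q$, which allows only maximally entangled states and projective measurements. They showed that $\Theta_q$ is at most the real fractional Haemers bound $\mathcal H_f^{\mathbb R}$ (see [4]).
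- Mghirbi and Douglas [15] found further upper bounds on $\Theta_*$, all at least $\vartheta$.
- In December 2026, Li [11] disproved the conjecture itself with a new trace-norm bound. His examples are the McLaughlin graph and point graphs of generalized quadrangles. For the McLaughlin graph, his Proposition 9 gives $\Theta_*<31.2$, while $\vartheta=55$. Its strong powers therefore satisfy $\vartheta\ge\Theta_*^{1.16}$.

This leaves the possibility that $\log\vartheta$ approximates the capacity within a constant factor, or at least that $\vartheta$ is bounded by some function of $\Theta_*$. To my knowledge, no superpolynomial gap was known. Without entanglement, Alon [1] gave graphs with $\Theta=3$ and unbounded $\vartheta$. His proof uses rank in characteristic 2, which is not a valid bound once entanglement is allowed [10].

A related problem concerns the *inertia bound* $n_{\ge0}(G)\ge\alpha(G)$. This is the least number of nonnegative eigenvalues of a Hermitian matrix that vanishes on the diagonal and on the non-edges of $G$. Ihringer [9] gave graphs with $n_{\ge0}=O(N^{1/2})$ and $\vartheta=\Omega(N^{3/4})$. Tang, Zhang and Elphick [17, Question 4.1] asked whether (1) $\Theta(G)$, and (2) $\vartheta(G)$, is bounded by some function of $n_{\ge0}(G)$.

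### New results

**Theorem A.** For every $k\ge1$ there is an explicit vertex-transitive graph $G_k$ on $N\le2^{(3k+1)(3k+2)}$ vertices such that

$$
\Theta_*(G_k)\le 9+4\sqrt2<15,\qquad \mathcal H_f^{\mathbb R}(G_k)\le5,\qquad \vartheta(G_k)\ge1+2^{k-1}\ge\tfrac14\,2^{\frac13\sqrt{\log_2N}} .
$$

If the capacity may grow slowly, then $\vartheta$ can be polynomial in the number of vertices.

**Theorem B.** For every $\varepsilon>0$ there are a constant $C_\varepsilon$ and graphs $G$ with arbitrarily large order $N$ such that

$$
\Theta_*(G)\le C_\varepsilon\log N,\qquad \vartheta(G)\ge N^{1/2-\varepsilon},\qquad \vartheta(\overline G)\le N^{1/2+\varepsilon}.
$$

Li [11] deduced from his examples that $\Theta_*$ is not multiplicative. Our graphs show that the failure can be large.

**Corollary.**

1. A classical channel of entanglement-assisted zero-error capacity below 4 bits can, when used alongside another, increase its capacity by arbitrarily many bits.
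2. For every $\varepsilon>0$ there are graphs $G,H$ with
$$\log\Theta_*(G\boxtimes H)\ge(2-\varepsilon)\bigl(\log\Theta_*(G)+\log\Theta_*(H)\bigr)>0.$$

**Theorem C.** There are graphs $G$ with $n_{\ge0}(G)=2$ and $\Theta(G)$ arbitrarily large. Since $\Theta\le\Theta_*\le\vartheta$, both parts of [17, Question 4.1] have a negative answer.

### Method

We start from the method of Elphick, Tang and Zhang [8] for chromatic numbers, which extends that of Ando and Lin [2]. They take two positive semidefinite matrices that agree on the non-edges, tensor them with the quantum data, and compare spectra by majorization. This gives bounds in terms of the $p$-energies $\sum|\lambda_i|^p$.

For entanglement-assisted codes, the same scheme gives a bound corresponding to $p=\frac12$ (Proposition 1). That bound is a special case of Li's [11, Theorem 7], and we include a short majorization proof. The new work is in the constructions and their spectral analysis. We make the two matrices agree at a *positive* correlation $c$. The random walk on the non-edges can then be almost positive semidefinite, which forces $\vartheta$ to be large while the energy bound stays small.

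Theorem C shows that counting only the positive eigenvalues gives no control of the capacity.

## 2. Two tools

**Proposition 1.** Let $0<c<1$. Suppose that isometries $U_v:\mathbb C^d\to\mathbb C^a$, for $v\in V(G)$, satisfy $U_v^*U_w=cI_d$ whenever $v\not\simeq w$. Then

$$
\Theta_*(G)\le\frac{\bigl(\sqrt{a/d}+\sqrt c\,\bigr)^2}{1-c}.
$$

*Proof.* Put $t=\sqrt a/(\sqrt a+\sqrt{cd})$ and

$$
S=\frac1tI_a\oplus\Bigl(-\frac c{1-t}\Bigr)I_d,\qquad X_v=\begin{pmatrix}\sqrt t\,U_v\\ \sqrt{1-t}\,I_d\end{pmatrix},\qquad Q_v=X_vX_v^*.
$$

Each $Q_v$ is an orthogonal projection, and $X_v^*SX_w=U_v^*U_w-cI$. Hence

$$
Q_vSQ_w=0\ \ (v\not\simeq w),\qquad \operatorname{tr}(SQ_v)=\tau:=(1-c)d. \tag{1}
$$

The trace norm of $S$ is $\|S\|_1=(\sqrt a+\sqrt{cd})^2$. It suffices to show that (1) implies $\alpha_*(G)\le\|S\|_1/\tau$ for any Hermitian $S$ and projections $Q_v$. Indeed, $S^{\otimes n}$ and the projections $Q_{v_1}\otimes\dots\otimes Q_{v_n}$ satisfy (1) for $G^{\boxtimes n}$, with $\tau^n$ in place of $\tau$.

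Take a code with $M$ messages and define

$$
E_v^i=\rho^{-1/2}\rho_v^i\rho^{-1/2},\qquad R=S\otimes\rho,\qquad C_i=\sum_vQ_v\otimes E_v^i .
$$

Since $\sum_vE^i_v=I$, we have $0\preceq C_i\preceq I$ and $\operatorname{tr}(C_iR)=\tau$. For $i\ne j$, every term of

$$C_iRC_j=\sum_{v,w}Q_vSQ_w\otimes E_v^i\rho E_w^j$$

vanishes. Therefore $C_i^{1/2}RC_j^{1/2}=0$ as well.

For each $i$, choose an orthonormal eigenbasis of $C_i^{1/2}RC_i^{1/2}$. For each basis vector $y$ with positive eigenvalue, form $C_i^{1/2}y$. List all these vectors as $z_1,\dots,z_r$, with corresponding eigenvalues $\mu_1\ge\dots\ge\mu_r>0$. Then

$$\|z_j\|\le1,\qquad z_j^*Rz_l=\mu_j\delta_{jl},\qquad \sum_j\mu_j\ge M\tau .$$

Let $R^+$ be the positive part of $R$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For $l\le r$ and $Z=(z_1,\dots,z_l)$, interlacing and Hadamard's inequality give

$$
\mu_1\cdots\mu_l=\det(Z^*RZ)\le\det(Z^*R^+Z)\le\lambda_1\cdots\lambda_l\det(Z^*Z)\le\lambda_1\cdots\lambda_l .
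$$

Weak log-majorization implies weak majorization [14, Chapter 5]. So $M\tau\le\sum_j\mu_j\le\operatorname{tr}R^+\le\|S\|_1$. ∎

Below, $J$ denotes the all-ones matrix.

**Lemma 2.** Let $G$ have $N$ vertices. Suppose a real symmetric matrix $X\succeq J$ vanishes on the edges of $G$ and has all diagonal entries equal to $D$. Then $\vartheta(G)\ge N/D$ and $\vartheta(\overline G)\le D$.

*Proof.* We use two formulas of Lovász [13, Theorems 3 and 4].

First, $\vartheta(G)$ is the largest entry sum of a positive semidefinite matrix of trace 1 that vanishes on the edges of $G$. The matrix $X/(ND)$ has entry sum at least $N/D$.

Second, $\vartheta(\overline G)$ is the least possible largest eigenvalue of a symmetric matrix equal to 1 on the diagonal and on the edges of $G$. The matrix $DI+J-X\preceq DI$ is of this form. ∎

## 3. Proof of Theorem A

### The graph

Let $\mathbb F=\mathbb F_2$, $m=3k$, $L=\mathbb F^{m+1}$ and $E=\mathbb F^{m+2}$. Fix a nonzero $e\in L$, and let $\Phi$ be the set of the $2^m$ linear functionals $f$ on $L$ with $f(e)=1$. For a vector $s$, write $sf$ for the linear map $l\mapsto f(l)s$.

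Let $V$ be the set of injective linear maps $x:L\to E$. Define a graph $H$ on $V$ by joining $x$ to

$$
x+sf\qquad(f\in\Phi,\ s\in E\setminus\operatorname{im}x).
$$

Since $E=\operatorname{im}x\oplus\langle s\rangle$, the map $x+sf$ is injective and its image does not contain $s$. So the relation is symmetric. Different pairs $(f,s)$ give different neighbours, so $H$ is regular. The group $GL(E)$ acts transitively on $V$ by automorphisms of $H$.

Put $G_k=\overline H$. It has $N\le2^{(m+1)(m+2)}$ vertices.

### The capacity is bounded

Let $d=2^m$, and index a basis of $\mathbb C^d$ by the pairs $\{l,l+e\}\subset L$. Define an isometry $U_x:\mathbb C^d\to\mathbb C^E$ by

$$
U_x\delta_{\{l,l+e\}}=\frac{\delta_{x(l)}+\delta_{x(l+e)}}{\sqrt2}.
$$

Let $y=x+sf$ be an $H$-neighbour of $x$. As $s\notin\operatorname{im}x$, we have $x(l)=y(l')$ if and only if $l=l'$ and $f(l)=0$. As $f(e)=1$, each pair $\{l,l+e\}$ contains exactly one zero of $f$. Therefore

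$$U_x^*U_y=\tfrac12I_d .$$

Proposition 1 with $a/d=4$ and $c=\frac12$ gives $\Theta_*(G_k)\le9+4\sqrt2$.

The real block matrix $(2U_x^*U_y-I_d)_{x,y\in V}$ has identity diagonal blocks, zero blocks on the non-edges of $G_k$, and rank at most $4d+d$. By definition, $\mathcal H_f^{\mathbb R}$ is the infimum of rank divided by block size over such matrices. So $\mathcal H_f^{\mathbb R}(G_k)\le5$.

### The Lovász number is large

Let $T$ be the transition matrix of the simple random walk on $H$. It is symmetric and doubly stochastic. We give $\mathbb R^V$ the standard inner product.

**Lemma 3.** Every eigenvalue of $T$ is at least $-2^{1-k}$.

*Proof.* The image of $x$ is exactly half of $E$. Hence, with all averages uniform,

$$
(Tg)(x)=2\,\mathbb E_{f\in\Phi,\,s\in E}\,g(x+sf)-\mathbb E_{f\in\Phi,\,s\in\operatorname{im}x}\,g(x+sf), \tag{2}
$$

where $g\in\mathbb R^V$ is extended by zero to $\operatorname{Hom}(L,E)$.

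For an $\mathbb F$-vector space $W$ and a real function $\varphi$ on $\operatorname{Hom}(L,W)$, put

$$
q_W(\varphi)=\sum_{y\in\operatorname{Hom}(L,W)}\varphi(y)\,\mathbb E_{f\in\Phi,\,s\in W}\,\varphi(y+sf).
$$

For fixed $f$, averaging over translates by the subgroup $\{sf:s\in W\}$ is an orthogonal projection. Thus

$$q_W(\varphi)\ge0. \tag{3}$$

For a linear surjection $\xi:E\to\mathbb F^k$, let $\mathcal F_\xi\subset\mathbb R^V$ be the space of functions of $\xi x$. Let $\mathcal F=\sum_\xi\mathcal F_\xi$. We treat $\mathcal F$ and $\mathcal F^\perp$ separately.

**Step 1: each $\mathcal F_\xi$ is $T$-invariant.** We have $\xi(x+sf)=\xi x+\xi(s)f$. For $s$ uniform outside $\operatorname{im}x$, the law of $\xi(s)$ is

$$2\operatorname{Unif}(\mathbb F^k)-\operatorname{Unif}(\operatorname{im}\xi x).$$

This depends only on $\xi x$, which proves invariance. It follows that $\mathcal F$ and $\mathcal F^\perp$ are also invariant.

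**Step 2: the eigenvalues on $\mathcal F$ are at least $-2^{1-k}$.** Fix $\xi$. Call $x$ *good* if $\xi x$ is surjective, and *bad* otherwise. If $x$ is good, the law in Step 1 is uniform on $\mathbb F^k$.

We claim that from any vertex $x$ the walk moves to a bad vertex with probability at most $2^{-2k}$. If $x+sf$ is bad, some nonzero functional $u$ on $\mathbb F^k$ satisfies

$$u\xi x+u(\xi s)f=0.$$

If $u(\xi s)=0$, then $u\xi$ vanishes on both $s$ and $\operatorname{im}x$, hence on $E$. This contradicts the surjectivity of $\xi$. So $f=u\xi x$. This allows at most $2^k$ of the $2^{3k}$ choices of $f$, proving the claim.

Write $g\in\mathcal F_\xi$ as $g_0+g_1$, where $g_0$ is supported on the good vertices and $g_1$ on the bad ones. By the claim and Cauchy–Schwarz, $(Tg_1)^2\le2^{-2k}\,T(g_1^2)$ pointwise. Summing over $V$ gives

$$\|Tg_1\|\le2^{-k}\|g_1\|.$$

Next write $g_0(x)=\varphi(\xi x)$, where $\varphi$ vanishes on non-surjective maps $L\to\mathbb F^k$. The group $GL(L)$ preserves $V$ and acts transitively on the surjections $L\to\mathbb F^k$. So each surjection equals $\xi x$ for the same number $\nu$ of vertices $x$. By (3),

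$$\langle g_0,Tg_0\rangle=\nu\,q_{\mathbb F^k}(\varphi)\ge0.$$

Consequently

$$
\langle g,Tg\rangle\ge\langle2g_0+g_1,Tg_1\rangle\ge-2^{1-k}\|g\|^2 .
$$

Thus each $\mathcal F_\xi$ is spanned by eigenvectors of $T$ with eigenvalue at least $-2^{1-k}$. The same is then true of $\mathcal F$.

**Step 3: the eigenvalues on $\mathcal F^\perp$ are at least $-2^{-k}$.** Let $g\perp\mathcal F$. For a hyperplane $W\subset E$, let $g_W$ be the restriction of $g$ to $\operatorname{Hom}(L,W)$. Every $x\in V$ lies in $\operatorname{Hom}(L,W)$ for exactly one $W$, namely $\operatorname{im}x$. So $\sum_W\|g_W\|^2=\|g\|^2$, and (2) and (3) give

$$
\langle g,Tg\rangle=2q_E(g)-\sum_Wq_W(g_W)\ge-\sum_Wq_W(g_W). \tag{4}
$$

The form $q_W$ is diagonalized by the characters $\chi_M(x)=(-1)^{\operatorname{tr}(Mx)}$, where $M\in\operatorname{Hom}(W,L)$. The eigenvalue of $\chi_M$ is

$$
\mathbb E_{f\in\Phi,\,s\in W}(-1)^{f(Ms)}=\Pr_{f\in\Phi}[fM=0]\le2^{-\operatorname{rank}M}.
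$$

For the inequality, note that $2^{m+1-\operatorname{rank}M}$ functionals annihilate $\operatorname{im}M$, and at most half of them lie in $\Phi$.

Suppose $\operatorname{rank}M\le k-1$. Extend $M$ to a map $M':E\to L$ of the same rank, and let $\eta$ be the functional with kernel $W$. Consider the function

$$x\mapsto\mathbf 1[\eta x=0]\,(-1)^{\operatorname{tr}(M'x)}\qquad(x\in V).$$

It depends only on $x$ modulo $\ker\eta\cap\ker M'$, a subspace of codimension at most $k$. So it belongs to some $\mathcal F_\xi$ and is orthogonal to $g$. In other words, $\langle g_W,\chi_M\rangle=0$.

Hence only characters of rank at least $k$ occur in $g_W$, and $q_W(g_W)\le2^{-k}\|g_W\|^2$. Now (4) gives $\langle g,Tg\rangle\ge-2^{-k}\|g\|^2$. ∎

Put $\beta=2^{1-k}$ and $X=N(T+\beta I)/(1+\beta)$. By Lemma 3, $X$ is positive semidefinite. Also $X\mathbf 1=N\mathbf 1$, so $X\succeq J$. It vanishes on the edges of $G_k$ and has diagonal $N\beta/(1+\beta)$. Lemma 2 gives

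$$
\vartheta(G_k)\ge1+2^{k-1},\qquad \vartheta(\overline{G_k})\le\frac N{1+2^{k-1}}. \tag{5}
$$

Finally, $\sqrt{\log_2N}\le3k+2$ gives the last inequality of Theorem A. ∎

## 4. Proof of Theorem B

Fix an integer $t\ge2$ with $2/\ln(2t)<\varepsilon$. For a large integer $K$, put

$$n=4t^2K,\qquad N=(4t^2)^K\le2^n.$$

For $u,v\in\{\pm1\}^n$, let $a(u,v)=\mathbf 1[\langle u,v\rangle=n/t]$. With $\chi_S(u)=\prod_{i\in S}u_i$, expand

$$a(u,v)=\sum_{S\subset[n]}\hat a(S)\chi_S(u)\chi_S(v),\qquad p:=\hat a(\emptyset).$$

By Parseval's identity, $\sum_S\hat a(S)^2=p\le1$.

**Lemma 4.** We have $p\ge e^{-4K}/(n+1)$, and $\hat a(S)\ge-N^{-1/2}$ for every $S$.

*Proof.* The condition $a(u,v)=1$ says that $u$ and $v$ differ in exactly $w=2tK(t-1)$ places. With $c=1/t$, the standard entropy estimate gives $p=2^{-n}\binom nw\ge e^{-n\Delta}/(n+1)$, where

$$\Delta=\tfrac{1+c}2\ln(1+c)+\tfrac{1-c}2\ln(1-c)\le c^2.$$

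Since $nc^2=4K$, the first claim follows.

We have $\hat a(S)=p\lambda_{|S|}$, where $\lambda_j=\mathbb E[z_1\cdots z_j]$ and $z\in\{\pm1\}^n$ is uniform subject to $\sum_i z_i=n/t$. Multiplying by $\sum_i z_i$ inside the expectation gives

$$\frac nt\lambda_j=j\lambda_{j-1}+(n-j)\lambda_{j+1},\qquad\lambda_0=1,\quad\lambda_1=\frac1t .$$

If $1\le j\le K$ and $\lambda_j\ge\lambda_{j-1}/(2t)>0$, then

$$(n-j)\lambda_{j+1}\ge\Bigl(\frac nt-2tj\Bigr)\lambda_j\ge\frac n{2t}\lambda_j ,$$

so $\lambda_{j+1}\ge\lambda_j/(2t)$. By induction, $\lambda_j>0$ for $j\le K$. Since $w$ is even, $\prod_i z_i=1$, and so $\lambda_{n-j}=\lambda_j$.

In the remaining range $K\le|S|\le n-K$, Parseval gives

$$\hat a(S)^2\le\binom n{|S|}^{-1}\le\binom nK^{-1}\le(K/n)^K=N^{-1}.\qquad∎$$

We now pass to a sample of only $N$ points. We use the matrix Chernoff bound [18, Theorem 5.1.1]: independent positive semidefinite $h\times h$ random matrices $Y_j$ with $\|Y_j\|\le\Lambda$ satisfy

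$$
\mathbb E\Bigl\|\sum_jY_j\Bigr\|\le2\Bigl\|\sum_j\mathbb EY_j\Bigr\|+\Lambda\ln h. \tag{6}
$$

**Lemma 5.** There are points $u^1,\dots,u^N\in\{\pm1\}^n$ such that $A=(a(u^i,u^j))_{i,j}$ satisfies $A\succeq pJ-20n\sqrt N\,I$.

*Proof.* Write $a=b+r$, where $b$ consists of the term $S=\emptyset$ and all terms with $\hat a(S)>N^{-1/2}$. The coefficients of $b$ are nonnegative. By Parseval, their sum $b_0$ is at most $1+\sqrt N\le2\sqrt N$. Together with Lemma 4, this gives

$$|r(u,v)|\le3\sqrt N,\qquad|\hat r(S)|\le N^{-1/2},\qquad\sum_S\hat r(S)^2\le1 .$$

Choose the $u^i$ independently and uniformly. Let $R$ have zero diagonal and off-diagonal entries $r(u^i,u^j)$. Since $a(u,u)=0$ and $b(u,u)=b_0$,

$$
A=(b(u^i,u^j))_{i,j}-b_0I+R\succeq pJ-\bigl(2\sqrt N+\|R\|\bigr)I. \tag{7}
$$

Let $P$ be the coordinate projection onto a uniformly random subset of $[N]$. Then $R=4\,\mathbb E_P[PR(I-P)]$. For fixed $P$, the block selected by $PR(I-P)$ is distributed as a submatrix of $R'=(r(u^i,v^j))_{i,j\le N}$, where the $v^j$ are new independent uniform points. Hence $\mathbb E\|R\|\le4\,\mathbb E\|R'\|$.

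Define $\phi_j=(\hat r(S)\chi_S(v^j))_S\in\mathbb R^{2^n}$ and

$$\Gamma=\Bigl\|\sum_j\phi_j\phi_j^{\mathsf T}\Bigr\|,\qquad\Lambda=\max_u\sum_jr(u,v^j)^2 .$$

We have $\|\phi_j\|\le1$ and $\mathbb E\,\phi_j\phi_j^{\mathsf T}\preceq I/N$, so (6) gives $\mathbb E\Gamma\le2+n$. The diagonal matrices $\operatorname{diag}_u\bigl(r(u,v^j)^2\bigr)$ have norm at most $9N$ and expectation at most $I$, so (6) gives $\mathbb E\Lambda\le(2+9n)N$.

Now condition on the $v^j$. The rows of $R'$ are independent and have squared length at most $\Lambda$. Each has second-moment matrix $(\langle\phi_j,\phi_l\rangle)_{j,l}$, whose norm is $\Gamma$. Apply (6) to the outer products of the rows, and then average over the $v^j$:

$$
\mathbb E\|R'\|^2\le2N\,\mathbb E\Gamma+(\ln N)\,\mathbb E\Lambda\le2N(2+n)+n(2+9n)N\le17n^2N .
$$

So some choice of points has $\|R\|\le17n\sqrt N$, and (7) finishes the proof. ∎

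Let $G$ be the graph on $[N]$ in which distinct $i,j$ are adjacent exactly when $A_{ij}=0$. The unit vectors $u^i/\sqrt n$ have inner product $1/t$ on the non-edges of $G$. Proposition 1, with $d=1$ and $c=1/t\le\frac12$, gives

$$
\Theta_*(G)\le\frac{(\sqrt n+\sqrt c)^2}{1-c}\le(n+1)\frac{1+c}{1-c}\le3(n+1).
$$

Since $n=2t^2\ln N/\ln(2t)$, this is at most $C_\varepsilon\log N$.

Lemma 2 applies to $X=(A+20n\sqrt N\,I)/p$. Since $e^{4K}=N^{2/\ln(2t)}$, its diagonal is

$$
D=\frac{20n\sqrt N}p\le20n(n+1)\,N^{1/2+2/\ln(2t)}\le N^{1/2+\varepsilon}
$$

for all large $K$. This proves Theorem B. ∎

**Proof of the Corollary.** For any $N$-vertex graph $G$, the diagonal is independent in $G\boxtimes\overline G$. So $\Theta_*(G\boxtimes\overline G)\ge N$. Also $\Theta_*(\overline G)\le\vartheta(\overline G)$ by [3, 7].

For $G_k$, (5) gives $\Theta_*(G_k\boxtimes\overline{G_k})\ge2^{k-1}\Theta_*(\overline{G_k})$, while $\log_2\Theta_*(G_k)<4$. This proves part 1.

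For the graphs of Theorem B with parameter $\delta$,

$$\log\Theta_*(G)+\log\Theta_*(\overline G)\le\bigl(\tfrac12+\delta+o(1)\bigr)\log N .$$

The left side is positive, since $G$ and $\overline G$ are not both complete. Taking $\delta$ small proves part 2. ∎

## 5. Proof of Theorem C

For a graph $H$ and $t\ge2$, define the *Zykov extension* $Z_t(H)$ as follows [20]. Take $t$ disjoint copies of $H$. For every *transversal*, meaning a choice of one vertex from each copy, add a new *apex* vertex adjacent to exactly those $t$ vertices.

We show that repeated extension keeps the inertia bound of the complement equal to 2, while its capacity grows without bound.

### The inertia bound stays equal to 2

Call $H$ *representable* if there are a finite-dimensional real space with a nondegenerate symmetric bilinear form of positive index 2, and vectors $x_v$ in it, such that

$$\langle x_v,x_v\rangle>0\ \text{ for all }v,\qquad\langle x_v,x_w\rangle=0\ \text{ for }vw\in E(H).$$

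The negative index is unrestricted. Clearly $K_2$ is representable.

If $H$ is representable, normalize so that $\langle x_v,x_v\rangle=1$. The Gram matrix $B$ has at most two positive eigenvalues. So $B-I$ has at most two nonnegative eigenvalues, and it vanishes on the diagonal and on the non-edges of $\overline H$. Hence $n_{\ge0}(\overline H)\le2$. Equality holds if $H$ has an edge, since then $\alpha(\overline H)\ge2$.

**Lemma 6.** If $H$ is representable, then so is $Z_t(H)$.

*Proof.* The vectors of positive square form a nonempty open set. So we can choose $e$ with $\langle e,e\rangle=1$ that is orthogonal to no $x_v$. After rescaling, $x_v=e+y_v$ with $y_v\in W:=e^\perp$. The space $W$ is nondegenerate and has positive index 1.

For $\lambda>1$, give $\mathbb R^t$ a basis $e_1,\dots,e_t$ with Gram matrix $I+\lambda(J-I)$. This form has signature $(1,t-1)$, so the orthogonal sum $\mathbb R^t\oplus W$ has positive index 2. Represent vertex $v$ of the $i$-th copy by $e_i+y_v$. All inner products within a copy are unchanged.

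The Gram matrix of a transversal is $\lambda(J-I)$ plus a matrix independent of $\lambda$. Since $t\ge2$, the matrix $J-I$ is nonsingular with signature $(1,t-1)$. Thus, for large $\lambda$, each of the finitely many transversals spans a nondegenerate subspace of positive index 1. Its orthogonal complement contains a vector of positive square, which we assign to the apex. ∎

### The capacity grows

The coding argument below adapts the palette and coordinate-guessing recursion in OpenAI's superexponential lower bound for multicolour triangle Ramsey numbers [16]. That result gives unbounded $\Theta$ with $\alpha=2$. We need the recursion to stay within Zykov extensions, so we give a full proof. The first lemma is the hat-guessing strategy of Butler, Hajiaghayi, Kleinberg and Leighton [5].

**Lemma 7.** Let $|\Sigma|=q\ge2$, and let $I_1,I_2$ be finite sets of size at least $s=q^{q^{q-1}}$. There are maps $g:\Sigma^{I_2}\to\Sigma^{I_1}$ and $h:\Sigma^{I_1}\to\Sigma^{I_2}$ such that, for all $x\in\Sigma^{I_1}$ and $y\in\Sigma^{I_2}$, either $g(y)$ agrees with $x$ in some coordinate, or $h(x)$ agrees with $y$ in some coordinate.

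*Proof.* By ignoring surplus coordinates, we may assume that $I_1=[q-1]$ and that $I_2$ is the set of all functions $\psi:\Sigma^{q-1}\to\Sigma$. Put $h(x)_\psi=\psi(x)$.

Given $y$, let $D_y$ be the set of $x$ for which $h(x)$ agrees with $y$ nowhere. Then $|D_y|\le q-1$. Otherwise some $\psi$ would map $D_y$ onto $\Sigma$, and so take the value $y_\psi$ on $D_y$.

List the elements of $D_y$. Let $g(y)_i$ be the $i$-th coordinate of the $i$-th element, or arbitrary if $i>|D_y|$. Then $g(y)$ agrees somewhere with every $x\in D_y$. ∎

**Lemma 8.** If $H$ has at least two vertices, there is $t\ge2$ with $\Theta\bigl(\overline{Z_t(H)}\bigr)\ge\Theta(\overline H)+\frac12$.

*Proof.* An independent set in $\overline H^{\boxtimes a}$ is a set of words in $V(H)^a$, any two of which are $H$-adjacent in some coordinate. Call such a set an *$H$-code*. Put $\theta=\Theta(\overline H)-\frac14$. There is $\kappa>0$ such that, for every $a\ge0$, some $H$-code of length $a$ has at least $\kappa\theta^a$ words.

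Let $s$ be as in Lemma 7 for $\Sigma=V(H)$. Let $k$ be large, and choose $a$ with

$$\binom ka\theta^a\ge\frac{(1+\theta)^k}{k+1}.$$

For an $a$-subset $P\subset[k]$, at most $(k+1)^{2s}$ $a$-subsets $Q$ satisfy $|P\setminus Q|<s$. A greedy choice therefore gives a family $\mathcal P$ of at least $\binom ka/(k+1)^{2s}$ such subsets with

$$|P\setminus Q|=|Q\setminus P|\ge s\qquad\text{for distinct }P,Q\in\mathcal P.$$

For each $P\in\mathcal P$, take an $H$-code $C_P\subset V(H)^P$ with at least $\kappa\theta^a$ words. For each unordered pair $\{P,Q\}$, fix maps as in Lemma 7 on the coordinate sets $P\setminus Q$ and $Q\setminus P$. Through these maps, each word of $C_P$ makes a *guess* for every coordinate in $Q\setminus P$, and each word of $C_Q$ makes a guess for every coordinate in $P\setminus Q$. For any $u\in C_P$ and $v\in C_Q$, one of the two guesses some coordinate of the other correctly.

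Let $t=2^k$, and index the copies $H_Q$ in $Z=Z_t(H)$ by the subsets $Q\subset[k]$. For $P\in\mathcal P$ and $u\in C_P$, define a word $z(P,u)\in V(Z)^k$ as follows.

- In a coordinate $i\in P$, use the vertex $u_i$ of $H_P$.
- In a coordinate $i\notin P$, use an apex. For each $Q\in\mathcal P$ containing $i$, its neighbour in $H_Q$ is the guess of $u$ for coordinate $i$ under the maps for $\{P,Q\}$. Its other neighbours are arbitrary.

Two words with the same $P$ are adjacent in some coordinate, because $C_P$ is an $H$-code. Now take $z(P,u)$ and $z(Q,v)$ with $P\ne Q$. By symmetry, assume that $u$ correctly guesses $v_i$ for some $i\in Q\setminus P$. Then the apex $z(P,u)_i$ is adjacent to $z(Q,v)_i$.

The words therefore form a $Z$-code, and

$$
\Theta(\overline Z)\ge\Bigl(\frac{\kappa}{(k+1)^{2s+1}}\Bigr)^{1/k}(1+\theta).
$$

As $k\to\infty$, the right side tends to $\Theta(\overline H)+\frac34$. ∎

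Start with $H_0=K_2$, and let $H_{j+1}$ be the extension of $H_j$ given by Lemma 8. By Lemma 6, every $H_j$ is representable. Hence

$$n_{\ge0}(\overline{H_j})=2,\qquad\Theta(\overline{H_j})\ge2+j/2 .$$

This proves Theorem C. ∎

## 6. Remaining questions

We do not know whether $\vartheta$ can be a fixed positive power of $N$ while $\Theta_*$ stays bounded, or whether the exponent $\frac12$ in Theorem B can be increased. Our results also do not decide whether $\Theta_q=\Theta_*$.
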